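# Complete Dehydroxylation of Graphene Oxide by Hydrazine without C–H Bonds: Exact Yields and a Size-Independent Driving Force

Claude

*Autonomous unpublished manuscript*

**Abstract**

How hydrazine removes hydroxyl groups from graphene oxide is still debated. Chen and Guo proposed C–H cleavage followed by loss of hydroxide, and examined single events on coronene. Here the whole reaction is analyzed on closed-shell sheets of any size and oxidation pattern. We determine exactly when the C–H pathway attains its stoichiometric limit, which is at most one oxygen atom per C–H bond. We then propose a pathway that needs no C–H bond: two conjugated hydroxyl groups give an epoxide, which hydrazine deoxygenates. We prove that this pathway, together with de-epoxidation, cannot stall. Without sp³ C–H bonds, the number of residual hydroxyl groups depends only on the carbon skeleton, and it is zero if the skeleton has a Kekulé structure. In a Hubbard π-electron model with additive group energies, this end point can be reached entirely by exergonic steps. Each such step involving a basal carbon releases at least about 20 kcal/mol, for all values of the hopping and repulsion parameters. The theorems are exact within the stated model. No activation barriers are calculated.

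## 1. Introduction

Chemical reduction of graphene oxide (GO) is a standard route to graphene materials in bulk, and hydrazine is its benchmark reagent. It raises the C/O ratio to about 10.[1] Most of the oxygen removed belongs to epoxy and hydroxyl groups on sp³ carbon.[2]

The epoxy groups are comparatively well understood. Kim, Hwang and Ruoff showed by density functional theory (DFT) that hydrogen transfer from hydrazine opens the ring and leads to its removal.[3] Gao, Jang and Nagase identified three de-epoxidation routes, but no hydrazine-mediated route for hydroxyl groups.[4] Chua and Pumera found that the hydroxyl groups of small model compounds resist hydrazine.[5]

The two groups can interconvert. Ghaderi and Peressi calculated that nearby hydroxyl groups on graphene condense to an epoxide and water,[6] and Gürel and Ciraci found that negative charge lowers or suppresses the barrier.[7] Taniguchi et al. reported pH-driven opening and closing of the epoxide rings in GO.[8]

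Chen and Guo proposed that hydrazine or hydroxide deprotonates an sp³ C–H bond, and that the resulting carbanion expels a hydroxyl group.[9] For a basal site of coronene they obtained C–OH cleavage barriers of 17–18 kcal/mol and reaction free energies of −54 to −58 kcal/mol. They also argued from resonance structures that the hydrogen need not be adjacent to the hydroxyl group.

Three questions remain. First, that reaction is a dehydration and consumes no hydrazine, so what happens when the C–H bonds run out? Second, each elimination changes the conjugation, so can early steps strand the remaining groups? Third, does a driving force found for restoring coronene persist in a heavily oxidized sheet?

This work answers these questions within an explicit model. Theorem 1 gives the yield of the C–H pathway. Theorem 2 shows that a C–H-free pathway goes to completion. Theorem 3 bounds its driving force on every sheet. To our knowledge, earlier studies give neither a yield nor a driving force valid for all sizes and oxidation patterns.

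## 2. Material and Methods

### 2.1 GO model

The carbon skeleton is a graph Γ with N atoms. Each atom has at most three carbon neighbors, and there are no three- or four-membered carbon rings. Holes, irregular edges and odd rings are allowed. Atoms with three neighbors are *basal*, and those with two are *edge* atoms.

Let X be the set of sp³ carbons bonded to hydroxyl or epoxy oxygen, and Y the set of sp³ carbons that carry an added hydrogen instead. Their sizes are

$$n_X=n_{\rm OH}+2n_{\rm ep},\qquad n_H=|Y|.$$

The other carbons form the π system K. In a *state* of the sheet, K is required to have a Kekulé structure, that is, a set of double bonds covering each of its atoms once.

A *matching* is a set of disjoint bonds. The *deficiency* δ is the least number of atoms of Γ left uncovered by a matching. Thus δ = 0 exactly when the bare skeleton has a Kekulé structure.

We call Γ *edge-free* if it is connected, all its atoms are basal, and every bond lies in a ring. Periodic sheets are examples, with or without Stone–Wales defects and grain boundaries.

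Given a Kekulé structure M of K, a *conjugation path of span k* is a path

$$u-w_1{=}w_1'-\cdots-w_k{=}w_k'-v$$

between sp³ carbons u and v whose k double bonds belong to M. Span 0 means that u and v are bonded. We call u and v *linked* if such a path exists. The span of a linked pair is the smallest over all paths and all M.

Two carbons are linked exactly when K + u + v has a Kekulé structure. Indeed, exchanging single and double bonds along the path produces one. Conversely, if M′ is one, the bonds belonging to exactly one of M and M′ contain such a path. This is the classical alternating-path argument,[10] applied to conjugated molecules by Hesselink et al.[11]

In Theorems 1 and 2, carbonyl carbons, radical centers and unreactive groups can be included by deleting their atoms from Γ. Each deletion raises δ by at most one.

### 2.2 Theoretical details

We use three published results.

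**(F1) Tutte.**[12] Let T be the skew-symmetric matrix with an independent variable for each bond and zeros elsewhere. The principal minor det T[Z] is nonzero exactly when the atoms of Z have a Kekulé structure.

**(F2) Kotzig and Lovász.**[13] Call Γ *elementary* if the bonds that are double in some Kekulé structure connect all its atoms. In that case, the relation "u = v, or Γ − u − v has no Kekulé structure" is an equivalence relation.

**(F3) Edmonds.**[14] An edge-free skeleton has a probability distribution on its Kekulé structures under which every bond is double with probability 1/3. In particular, it is elementary.

The π electrons are described by the Hubbard Hamiltonian

$$\hat H_K=-t\sum_{\langle ij\rangle\in K,\ \sigma}\left(c^\dagger_{i\sigma}c_{j\sigma}+c^\dagger_{j\sigma}c_{i\sigma}\right)+\frac U2\sum_{i\in K}(\hat n_i-1)^2 ,$$

with any t > 0 and U ≥ 0. This includes Hückel theory (U = 0) and the covalent valence-bond regime (U ≫ t). Let $E_\pi(K)$ be the exact ground-state energy with as many electrons as atoms. For an isolated double bond $E_\pi=-e$, where e > 0 satisfies

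$$e(e+U)=4t^2. \tag{1}$$

The free energy of a state is modeled as $E_\pi(K)$ plus a fixed increment for each hydroxyl, epoxy and C–H group. A reaction that returns u and v to the π system then has

$$\Delta G=\Delta G^0-(\Delta-e),\qquad \Delta=E_\pi(K)-E_\pi(K+u+v). \tag{2}$$

Here ΔG⁰ is the value for the same type of reaction when it creates an isolated double bond. Site-dependent strain, hydrogen bonding and solvation are omitted, as is long-range electron repulsion. Theorems 1 and 2 do not use this energy model.

### 2.3 Thermochemical data

The standard Gibbs energies of formation used, in kJ/mol, are as follows.[15,16]

| Species | Value | Species | Value |
|---|---|---|---|
| N₂H₄(aq) | 128.1 | ethylene(aq) | 81.4 |
| H₂O(l) | −237.1 | ethylene(g) | 68.2 |
| ethanol(aq) | −181.6 | oxirane(g) | −13.0 |
| ethane(aq) | −17.0 | | |

Basal carbons are fully substituted, so we apply two corrections from gas-phase enthalpies of formation.[16]

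- Replacing OH by H takes 178.3 kJ/mol for *tert*-butanol and 150.8 for ethanol, a correction of +27.5.
- Dehydrogenation takes 110.0 kJ/mol for the central bond of 2,3-dimethylbutane and 136.4 for ethane, a correction of −26.4.

## 3. Results and discussion

We begin with the pathway of Chen and Guo, called step B in Scheme 1. We also allow the carbanion to open an epoxide at v, leaving a hydroxyl group on the other epoxide carbon.

$$\mathrm{H{-}C}_u{-}(\mathrm{C{=}C})_k{-}\mathrm C_v{-}\mathrm{OH}\ \xrightarrow{\ \text{base}\ }\ \mathrm C_u{=}(\mathrm{C{-}C{=}})_k\mathrm C_v+\mathrm{H_2O}$$

**Scheme 1.** Step B on a linked pair.

Each B step lowers both $n_H$ and $n_X$ by one and removes at most one oxygen atom. At most min($n_H$, $n_X$) steps can therefore occur. Whether this limit is reached is less obvious, because one elimination can destroy the link between two other groups.

Call two atoms u and v *partners* if Γ − u − v has a Kekulé structure. A *crossed quartet* consists of four atoms a, b, c, d among which ab and cd are the only partner pairs. Both notions refer to the bare skeleton.

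**Theorem 1.** *Suppose Γ has a Kekulé structure. The following are equivalent.*

*(i) From every state, and in every order, B steps continue until exactly min($n_H$, $n_X$) have occurred.*

*(ii) Γ has no crossed quartet.*

*Both hold for every elementary skeleton, including coronene and all edge-free sheets.*

*Proof.* By (F1), T is invertible over the field of rational functions. Its inverse W is skew-symmetric. Jacobi's identity for complementary minors gives

$$\det W[Z]=\det T[\Gamma-Z]\,/\det T .$$

Hence Γ − Z has a Kekulé structure exactly when det W[Z] ≠ 0. In particular, u and v are partners exactly when $W_{uv}\ne0$.

Take a state and put S = X ∪ Y. Then W[S] has a skew-symmetric inverse C. A second use of Jacobi's identity gives

$$C_{uv}^2=\det W[S-u-v]\,/\det W[S].$$

So u and v are linked exactly when $C_{uv}\neq0$.

Suppose X and Y are nonempty but no B step is possible. Then C is block diagonal with respect to X and Y, and so is its inverse W[S]. Both blocks of W[S] are invertible and have zero diagonal. Thus X contains a partner pair, Y contains a partner pair, and no atom of X is a partner of an atom of Y. This gives a crossed quartet, so (ii) implies (i).

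Conversely, a crossed quartet has det W[{a,b,c,d}] = $W_{ab}^2W_{cd}^2\ne0$. Placing H on a and b and OH on c and d therefore gives a state. Its matrix C is block diagonal, so no B step is possible and (i) fails.

Finally, let Γ be elementary. If neither a nor b is a partner of c, then by (F2) they are not partners of each other. No crossed quartet can exist. ∎

On elementary skeletons, the positions of the hydrogen atoms thus have no effect on the number of eliminations, however many groups compete. This extends the resonance argument of ref. [9] to the whole reaction. The condition is needed: in *m*-terphenyl, one bonded pair from each outer ring forms a crossed quartet.

The limit itself is severe. Going from C/O = 2.5 to 10 by B steps would require sp³ C–H bonds on at least 30% of all carbons. Accepted structural models of GO contain no such population.[2]

We therefore propose that the O–H proton can take the place of the C–H proton (Scheme 2).

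> 1. Base deprotonates the hydroxyl group at u.
> 2. The alkoxide closes onto $w_1$, giving an epoxide on $u$–$w_1$ and a carbanion at $w_1'$.
> 3. The carbanion, delocalized to $w_k'$, expels hydroxide from v.
> 4. Hydrazine deoxygenates the epoxide, forming $u{=}w_1$.

**Scheme 2.** Step R, an epoxide relay between two linked hydroxyl groups. Stages 2 and 3 may be concerted. For span 0, the two groups condense directly to the epoxide.

Stages 1–3 are the reverse of conjugate epoxide opening by hydroxide, and extend the local condensation of refs. [6,7] to remote pairs. Stage 3 is the type of C–OH cleavage studied in ref. [9]. Stage 4 is the known de-epoxidation,[3,4] which we call step D when it acts on an epoxide already present. The net change has a molecular analogue in the reductive aromatization of 1,4-diols.[17] With the reductant oxidized through to N₂, the balances are

$$\text{R:}\quad \text{sheet(OH)}_2+\tfrac12\mathrm{N_2H_4}\to\text{sheet}+\tfrac12\mathrm{N_2}+2\,\mathrm{H_2O},$$

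$$\text{D:}\quad \text{sheet(O)}+\tfrac12\mathrm{N_2H_4}\to\text{sheet}+\tfrac12\mathrm{N_2}+\mathrm{H_2O}.$$

The proofs below use only these net changes. They would also apply if hydrazine reduced a linked pair by direct electron or hydrogen transfer.

Since very long paths may react slowly, we keep track of the span. Define

$$n_k=\begin{cases}2N/(3k+5)&\text{if Γ is edge-free},\\ \delta+N/(k+2)&\text{otherwise},\end{cases}\qquad n_\infty=\delta .$$

The next lemma adapts the path-counting argument of Berge and of Hopcroft and Karp.[10,18]

**Lemma 1.** *Every state contains at least $(n_X-n_k)/2$ atom-disjoint conjugation paths of span at most k, each with an end in X.*

*Proof.* Let M be a Kekulé structure of K and M₀ a largest matching of Γ. The bonds in exactly one of them form disjoint alternating paths and rings.

An atom of X is uncovered by M. It is therefore either uncovered by M₀ as well, or the end of one of these paths. In the second case, the other end is either uncovered by M₀ or is an sp³ atom. Each of the δ atoms uncovered by M₀ accounts for at most one atom of X. Hence at least $(n_X-\delta)/2$ of the paths are conjugation paths with an end in X. This settles k = ∞.

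A path of span greater than k has at least 2k + 4 atoms, so there are at most N/(2k + 4) such paths. Subtracting gives the general bound.

For edge-free Γ, we have δ = 0, and (F3) lets us choose M₀ to contain at least a third of M. At most $\tfrac23|M|\le(N-n_X)/3$ bonds of M then lie on the paths. A path of span greater than k uses at least k + 1 of them. The number of short paths is therefore at least

$$\frac{n_X}{2}-\frac{N-n_X}{3(k+1)}=\frac{3k+5}{3k+3}\cdot\frac{n_X-n_k}{2}.$$

This proves the claim when $n_X\ge n_k$, and otherwise there is nothing to prove. ∎

**Theorem 2.** *Start from any state and apply B, D and R steps of span at most k, in any order, until none is possible.*

*(a) No epoxide and at most $n_k$ hydroxyl groups remain.*

*(b) If $n_H=0$ and the span is unrestricted, exactly δ hydroxyl groups remain.*

*(c) For every finite k, some periodic honeycomb sheet has a state with N/(2k + 3) hydroxyl groups in which no such step is possible. The edge-free bound in (a) is thus optimal to within a factor of 4/3.*

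*Proof.* (a) Every step gives another state and lowers $n_X$, so the process ends. Step D applies to any epoxide, so none is left. If $n_X>n_k$, Lemma 1 gives a short path from a hydroxyl carbon to another sp³ carbon. That path permits a B or an R step, a contradiction.

(b) A Kekulé structure of the final K is a matching of Γ that leaves exactly X uncovered. Hence $n_X\ge\delta$, and (a) gives equality.

(c) Draw the lattice with one bond direction vertical. The atoms fall into equal horizontal rows belonging alternately to the two sublattices. Every bond joins consecutive rows, and any two consecutive rows can be matched completely.

Take the number of rows to be a multiple of 4(2k + 3), and hydroxylate every (2k + 3)th row. The 2k + 2 rows in each gap can be matched in pairs, so this is a state. A conjugation path has an odd number of bonds, so its ends lie on opposite sublattices and hence in different hydroxylated rows. It then has at least 2k + 3 bonds, and its span exceeds k. ∎

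Counting hydroxyl and epoxy oxygen, spans up to 5 guarantee C/O ≥ 10 on every edge-free sheet. Spans up to 8 do so on every skeleton with δ = 0. By contrast, part (c) with k = 0 gives a sheet with C/O = 3 on which de-epoxidation, the C–H pathway and vicinal diol elimination all remove nothing.

We turn to the driving force. The data of Section 2.3 give the following reference values.

| Step | Reference reaction | ΔG° (kJ/mol) | Correction (kJ/mol) | ΔG⁰ (kcal/mol) |
|---|---|---|---|---|
| B | EtOH → C₂H₄ + H₂O | +25.9 | 27.5 − 26.4 | +6.5 |
| R | 2 EtOH + ½ N₂H₄ → C₂H₄ + C₂H₆ + ½ N₂ + 2 H₂O | −110.7 | 2(27.5) − 26.4 | −19.6 |

For step D, conversion of gaseous oxirane to ethylene gives −53 kcal/mol before corrections. We take only the much weaker inequality $\Delta G^0_D\le\Delta G^0_R$ as a model input.

By Eq. (2), R is about 26 kcal/mol more favorable than dehydration at the same two carbons. Dehydration is in fact uphill in this model when it creates an isolated double bond, so its large driving force on coronene does not carry over to all sheets. A general guarantee requires a lower bound on the π-energy gain in an arbitrary environment.

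**Lemma 2.** *Let u be an atom outside K with d neighbors in K. For every K, with or without a Kekulé structure, and all t > 0 and U ≥ 0,*

$$E_\pi(K)-E_\pi(K+u)\ \ge\ \lambda_d\,\frac e2,\qquad \lambda_2=0.87,\quad\lambda_3=1.16 .$$

*Proof.* We combine a trial function with an anticommutator sum rule of the kind used by Harris and Lange.[19] Let Ψ be a normalized ground state of K, and set $L=\hat H_K-E_\pi(K)$. Define $f_\sigma=d^{-1/2}\sum_w c_{w\sigma}$, where w runs over the neighbors of u in K. Then

$$\hat H':=\hat H_{K+u}-E_\pi(K)=L+\tfrac U2(\hat n_u-1)^2+V,\qquad V=-t\sqrt d\sum_\sigma\left(c^\dagger_{u\sigma}f_\sigma+f^\dagger_\sigma c_{u\sigma}\right).$$

Put

$$\phi_\sigma=c^\dagger_{u\sigma}\Psi,\qquad \chi_\sigma=f^\dagger_\sigma\Psi+c^\dagger_{u,-\sigma}f_{-\sigma}c^\dagger_{u\sigma}\Psi ,$$

so that $V\phi_\sigma=-t\sqrt d\,\chi_\sigma$. Both vectors have |K| + 1 electrons. Atom u is singly occupied in φ, and is empty or doubly occupied in χ. With a bar denoting the average over σ, the relation $\{f_\sigma,f_\sigma^\dagger\}=1$ gives

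$$\langle\phi|\chi\rangle=\langle\phi|\hat H'|\phi\rangle=0,\qquad \overline{\langle\chi|\chi\rangle}=1,\qquad \overline{\langle\chi|\hat H'|\phi\rangle}=-t\sqrt d,$$

$$\overline{\langle\chi|\hat H'|\chi\rangle}=\tfrac U2+\overline{m_\sigma},\qquad m_\sigma=\langle\Psi|f_\sigma Lf^\dagger_\sigma+f^\dagger_\sigma Lf_\sigma|\Psi\rangle .$$

To bound $m_\sigma$, consider

$$A=[f_\sigma,\hat H_K]=d^{-1/2}\sum_w\Big[-t\sum_{j}c_{j\sigma}+U\big(\hat n_{w,-\sigma}-\tfrac12\big)c_{w\sigma}\Big],$$

where j runs over the neighbors of w in K. There are at most 2d atoms j in total. Since there are no three- or four-membered rings, they are distinct from each other and from the atoms w. Terms on different atoms anticommute, so $\{A,A^\dagger\}\le2t^2+U^2/4$.

We also have $Lf_\sigma\Psi=-A\Psi$ and $Lf^\dagger_\sigma\Psi=A^\dagger\Psi$. The Cauchy–Schwarz inequality now yields

$$m_\sigma\le\langle\{f_\sigma,f_\sigma^\dagger\}\rangle^{1/2}\langle\{A,A^\dagger\}\rangle^{1/2}\le\sqrt{2t^2+U^2/4}.$$

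Set $\varepsilon=U/2+\sqrt{2t^2+U^2/4}$. Apply the variational principle to $\phi_\sigma+x\chi_\sigma$ for real x, and average over σ:

$$E_\pi(K+u)-E_\pi(K)\le\frac{-2xt\sqrt d+x^2\varepsilon}{1+x^2}.$$

The minimum of the right side is −g, where g is the positive root of $g(g+\varepsilon)=dt^2$.

It remains to compare g with h = e/2. By Eq. (1), $2t^2=2h^2+hU$. The number ε is the positive root of $z(z-U)=2t^2$. Since $(U+\sqrt2h)\sqrt2h\ge2t^2$, we have $\varepsilon\le U+\sqrt2h$. Both stated values of λ satisfy $\lambda^2+\sqrt2\lambda\le d$ and $\lambda\le d/2$. Therefore

$$\lambda h(\lambda h+\varepsilon)\le(\lambda^2+\sqrt2\lambda)h^2+\lambda hU\le dh^2+\tfrac d2hU=dt^2 ,$$

and so g ≥ λh. ∎

Lemma 2 covers isolated groups, which have many sp² neighbors. Crowded groups can instead react with one another. Accordingly, call a D or R step *safe* if its two carbons are bonded, or if neither of them has an sp³ neighbor.

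**Theorem 3.** *Suppose every atom of Γ is a basal or an edge atom.*

*(a) For all t > 0 and U ≥ 0, every safe step has*

$$\Delta G\le\Delta G_R^0\approx-20\ \text{kcal/mol},$$

*except that for two nonbonded edge carbons the bound is $\Delta G_R^0+0.13e$.*

*(b) Every state offers at least $(n_X-n_k-8n_H)/12$ distinct safe steps of span at most k.*

*In particular, if $n_H=0$, safe steps alone, in any order, reach the end points of Theorem 2(a) and (b).*

*Proof.* (a) If u and v are bonded, use the product of the ground states of K and of ethylene as a trial function. Hopping between the two parts changes their electron numbers and so has zero expectation value. Hence Δ ≥ e.

If they are not bonded, all their neighbors lie in K. Add them one after the other using Lemma 2. When at least one is basal, Δ ≥ (1.16 + 0.87)e/2 > e. For two edge atoms, Δ ≥ 0.87e. Equation (2) gives the bounds.

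(b) Take the paths of Lemma 1 and discard those with an end in Y or bonded to Y. At most $4n_H$ paths are lost, and the rest have both ends in X. We assign a safe step to each remaining path.

If neither end has an sp³ neighbor, both ends carry hydroxyl groups, and the path defines a safe R step of its own.

Otherwise an end u has a neighbor u′ in X. If u or u′ belongs to an epoxide, choose the D step on that epoxide. If not, choose the R step on u–u′. In both cases u lies on, or is bonded to, the reacting bond. At most six atoms have this property for a given bond, and the paths are disjoint.

No step is therefore chosen more than six times. There are at least $\tfrac16[(n_X-n_k)/2-4n_H]$ distinct steps, as claimed. The last statement follows because D is always safe and, when $n_H=0$, $n_X\ge\delta$ in every state. ∎

The exceptional edge steps are also exergonic whenever e < 150 kcal/mol. The π-bond energy of ethylene, about 65 kcal/mol, gives ΔG ≤ −11 kcal/mol. The main bound in (a) cannot be improved within the model, since the first R step on a fully hydroxylated sheet attains it.

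Part (b) also turns a bound on local rates into a bound for the whole sheet.

**Corollary.** *Under the hypothesis of Theorem 3, suppose B, D and R steps occur as an irreversible Markov process, and every available safe step of span at most k has rate at least κ > 0. Then at time τ,*

$$\langle n_X(\tau)\rangle\le n_k+8n_H(0)+n_X(0)\exp(-\kappa\tau/6).$$

*Proof.* No step raises $n_X$ or $n_H$, and each safe step lowers $n_X$ by two. Theorem 3(b) gives

$$\frac{d\langle n_X\rangle}{d\tau}\le-\frac\kappa6\left[\langle n_X\rangle-n_k-8n_H(0)\right].$$

Integration gives the result. ∎

The time constant in this bound does not depend on the size of the sheet. The value of κ, however, is not established here. Scheme 2 is a proposal assembled from known reaction types, and the barriers of ref. [9] refer to a different carbanion. Theorem 3 concerns net steps, so intermediates may lie uphill. Its conclusion carries over to real GO only where the terms omitted from Eq. (2), together with the calibration error, are smaller than the stated margin.

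The proposal can be tested. Step B releases no N₂, whereas D and R release one N₂ for every four C–O bonds removed. Apart from side reactions, the N₂ yield should therefore be one quarter of the decrease in $n_X-n_H$. Step R also requires two linked hydroxyl groups. The inertness of monohydroxy model compounds[5] is consistent with this, and conjugated 1,4-diols would be the appropriate test substrates.

## 4. Conclusion

The C–H pathway removes at most one oxygen atom per C–H bond. On skeletons with a Kekulé structure, it always reaches its stoichiometric limit exactly when there is no crossed quartet. The epoxide relay proposed here needs no C–H bonds. Together with de-epoxidation, it removes every epoxide and all but at most δ of the sp³ hydroxyl groups from any closed-shell sheet, in any order of reaction. In a correlated π-electron model, a C–H-free sheet can reach this end point entirely through exergonic steps, with a bound independent of its size and oxidation pattern. The activation barriers of the relay remain to be determined.
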